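\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\newlist{paragraphlist}{enumerate}{1}
\setlist[paragraphlist,1]{leftmargin=*,label={\bfseries \arabic*}}

\def\RR{\mathbb{R}}
\def\OO{\mathbb{O}}
\def\ch{\mathcal{H}_2(\OO)}
\def\uch{\underline{\mathcal{H}_2}(M)}
\def\qed{\quad Q.E.D.}
\newcommand{\Hess}{\operatorname{Hess}_{\OO}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\re}{Re}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of the octonionic Calabi-Yau theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alesker and Gordon solved the octonionic Monge-Amp\`ere equation on compact
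$Spin(9)$-affine manifolds carrying an octonionic K\"ahler metric. We give a short
proof of their theorem from linear elliptic theory. All the a priori estimates are
drawn from one differential inequality, which reflects the Lorentzian signature of
the octonionic determinant. The proof also covers metrics which are not K\"ahler.
\end{abstract}

\tableofcontents

\section{Introduction.}
\begin{paragraphlist}
\item Yau \cite{yau} showed that the volume form of a K\"ahler metric can be
prescribed within a given K\"ahler class, by solving a complex Monge-Amp\`ere (MA)
equation. A real counterpart of this theorem is due to Cheng and Yau
\cite{cheng-yau}. The quaternionic problem was posed by Alesker and Verbitsky
\cite{av}. It was solved by Alesker \cite{alesker-flat} on manifolds with a flat
hyperK\"ahler metric, and by Dinew and Sroka \cite{ds} on all compact hyperK\"ahler
manifolds; their second order estimate was simplified by Gentili and Vezzoni
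\cite{gv}.

\item The octonionic theory begins with Alesker's MA operator on $\OO^2$
\cite{alesker-octon}. Alesker and Gordon \cite{ag} proved a Calabi-Yau theorem for
it. Later Wang \cite{wang} developed its pluripotential theory, and Ma, Wu, and Zhu
\cite{mwz} solved the Dirichlet problem.

\item The theorem of Alesker and Gordon is as follows. Let $G$ be an octonionic
K\"ahler metric on a compact connected $Spin(9)$-affine manifold $M^{16}$, and let
$f$ be a smooth function with $\int_M(e^f-1)\det G\,dx=0$. Then the equation
$$\det(G+\Hess\phi)=e^f\det G$$
has a smooth solution, unique up to an additive constant. The purpose of this paper
is to give a simpler proof. Our Theorem \ref{T:main} contains this statement and its
version in H\"older spaces (\cite{ag}, Theorems 12.3 and 22.3). It also shows that
for any octonionic Hermitian metric $G$ the equation is solvable once a suitable
constant is added to $f$. We do not address the conjecture of \cite{ag} on general
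$GL_2(\OO)$-affine manifolds.

\item Most of the analytic work in \cite{ag} goes into three a priori estimates
(Sections 14--21 there). The $C^0$-estimate is a Moser iteration. The Laplacian
estimate rests on an inequality between third derivatives. The
$C^{2,\alpha}$-estimate adapts the Evans-Krylov method and needs a decomposition of
octonionic matrices into rank one matrices.

We replace all three by two applications of Lemma \ref{L:key}. With
$U=G+\Hess\phi$, this lemma says that every positive linear functional of $U$ is a
subsolution of the linearized equation, up to a controlled error.

Applied to the trace, the lemma bounds $\Delta\phi$ linearly in terms of the
oscillation of $\phi$. The oscillation is in turn bounded by a sublinear power of
$\max|\Delta\phi|$. So both are bounded, and no separate $C^0$-estimate is needed.

Next we apply the lemma to $h(x,y)=-\det(U(x)-U(y))$, which serves as a squared
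distance between $U(x)$ and $U(y)$. This function is a subsolution in each variable,
and by Carath\'eodory's theorem its mean over a ball is at most $11/12$ of its
maximum. The weak Harnack inequality then gives the H\"older continuity of $U$.

The results on PDE which we quote are the maximum principle, the bound on the Green
function of the Laplacian, the weak Harnack inequality in divergence form, and
Schauder theory. The Evans-Krylov theorem is not used, nor is any result proved in
\cite{ag}.

\item Let us indicate what is borrowed. The continuity method, the uniqueness
argument, and the divergence form of the linearized operator are as in \cite{ag}. The
Lorentzian description of $\ch$ is classical \cite{baez}. Closest to our Lemmas
\ref{L:operator}(i) and \ref{L:key} is the paper \cite{mwz}. There the operator is
written with real $16\times 16$ matrices, and the concavity of $\sqrt{\det}$ together
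with a linear test function reduces second derivative bounds to the boundary. The
proof of Lemma \ref{L:operator}(ii) by symbols appears in \cite{wang}.

Subtracting a multiple of $\phi$ in the test function goes back to Yau \cite{yau} and
Aubin (see \cite{aubin}). Deducing the $C^0$-estimate from a second order estimate is
an idea known in complex geometry, see Tosatti and Weinkove \cite{tw}. Applying the
weak Harnack inequality to second derivatives is the idea of Evans \cite{evans} and
Krylov \cite{krylov} (see also \cite{cs}), and using it to shrink the image of a
vector valued map is due to Caffarelli \cite{caffarelli}. The factor $11/12$ arises as
in the usual proof of Jung's theorem. The two-point argument of Section
\ref{S:holder}, which combines these ideas, seems to be new.
\end{paragraphlist}

\section{Linear algebra of the octonionic determinant.}
\begin{paragraphlist}
\item The octonions $\OO$ have an orthonormal basis $e_0=1,e_1,\dots,e_7$ for the
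scalar product $\langle x,y\rangle=\re(x\bar y)$. Besides
$\overline{xy}=\bar y\bar x$, we need only the standard identities (see \cite{harvey},
Chapter 6)
\begin{equation}\label{E:oct}
\begin{gathered}
\re(xy)=\re(yx),\qquad \re((xy)z)=\re(x(yz)),\\
\bar x(xy)=|x|^2y=(y\bar x)x.
\end{gathered}
\end{equation}

\item Let $\ch$ be the 10-dimensional real space of matrices
$$A=\begin{bmatrix}a&q\\ \bar q&b\end{bmatrix},\qquad a,b\in\RR,\ q\in\OO.$$
Put $A^0=\frac{a+b}{2}$, $A'=(\frac{a-b}{2},q)\in\RR^9$, and
$|A|^2=(A^0)^2+|A'|^2$. The determinant $\det A=ab-|q|^2$ and its polarization, the
mixed determinant, become
$$\det A=(A^0)^2-|A'|^2,\qquad \det(A,B)=A^0B^0-\langle A',B'\rangle.$$

Let $\hat A$ be the real linear operator $\xi\mapsto A\xi$ on $\OO^2=\RR^{16}$. By
(\ref{E:oct}) it is symmetric and
\begin{equation}\label{E:clifford}
(\hat A-A^0\,Id)^2=|A'|^2\,Id.
\end{equation}
As $\hat A-A^0\,Id$ is traceless, the eigenvalues of $\hat A$ are $A^0\pm|A'|$. One
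writes $A>0$ (resp.\ $A\geq 0$) when $\hat A$ is positive (resp.\ non-negative)
definite, that is when $A^0>|A'|$ (resp.\ $A^0\geq|A'|$).

\begin{lemma}\label{L:lorentz}
Let $A,X\in\ch$ and $A>0$. Then

(i) $\det(A,X)\geq 0$ if $X\geq 0$;

(ii) $\det X\leq \det(A,X)^2/\det A$;

(iii) $|X|^2\leq C\left(2\det(A,X)^2/\det A-\det X\right)$, where $C>0$ is
independent of $X$ and is uniform for $A$ in a compact subset of the cone $\{A>0\}$.
\end{lemma}
{\bf Proof.} Part (i) is the Cauchy-Schwarz inequality in $\RR^9$. Write $X=sA+Y$ with
$s=\det(A,X)/\det A$. Then $\det(A,Y)=0$, so $|Y^0|\leq |A'||Y'|/A^0$, and hence
$\det Y<0$ unless $Y=0$. Since $\det X=s^2\det A+\det Y$, we get (ii). The bracket in
(iii) equals $s^2\det A-\det Y$. Thus it is a positive definite quadratic form in $X$,
and it depends continuously on $A$. \qed

\item Define a real symmetric $16\times16$ matrix, linear in $A$, by
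$$\sigma(A):=\tfrac12\,\widehat{\adj A},\qquad
\adj A:=2A^0I_2-A=\begin{bmatrix}b&-q\\ -\bar q&a\end{bmatrix}.$$
Its eigenvalues are $\frac12(A^0\pm|A'|)$.
\end{paragraphlist}

\section{The octonionic Hessian on $Spin(9)$-affine manifolds.}
\begin{paragraphlist}
\item Write the coordinates on $\OO^2$ as $q_i=\sum_p x_i^pe_p$, $i=1,2$. The
octonionic Hessian of a real function $v$ is
$$\Hess v=\Big(\sum_{p,r=0}^7 e_p\bar e_r\,
\frac{\partial^2v}{\partial x_i^p\partial x_j^r}\Big)_{i,j=1,2}.$$
This operator has constant coefficients. Its symbol, obtained by substituting
$\xi_i^p$ for $\partial/\partial x_i^p$, is $\xi\xi^*=(\xi_i\bar\xi_j)\in\ch$. In
particular $(\Hess v)^0=\frac12\Delta v$, where $\Delta$ is the Euclidean Laplacian.

Let $\partial_1,\dots,\partial_{16}$ be the real partial derivatives. To an
$\ch$-valued function $T$ we attach an operator $L_T$ and, if $T\in C^1$, a vector
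field $\delta T$:
$$L_Tv:=\det(T,\Hess v),\qquad (\delta T)_n:=\sum_m\partial_m\sigma_{mn}(T).$$

\begin{lemma}\label{L:operator}
(i) $L_Tv=\sum_{m,n}\sigma_{mn}(T)\partial_m\partial_nv$. Hence $L_T$ is elliptic if
$T>0$, and for $T\in C^1$
\begin{equation}\label{E:div}
L_Tv=\dv(\sigma(T)\nabla v)-\langle\delta T,\nabla v\rangle.
\end{equation}

(ii) $\delta(\Hess v)=0$ for every $v\in C^3$.
\end{lemma}
{\bf Proof.} It is enough to compare symbols. For (i), by (\ref{E:oct}),
$$2\det(A,\xi\xi^*)=b|\xi_1|^2+a|\xi_2|^2-2\re(q\xi_2\bar\xi_1)
=\langle(\adj A)\xi,\xi\rangle.$$
For (ii), the symbol of $2\,\delta\circ\Hess$ is
$$\adj(\xi\xi^*)\,\xi=\big(|\xi_2|^2\xi_1-(\xi_1\bar\xi_2)\xi_2,\
|\xi_1|^2\xi_2-(\xi_2\bar\xi_1)\xi_1\big),$$
which vanishes by (\ref{E:oct}). \qed

\item By (\ref{E:clifford}) the operators $\hat A$ with $A^0=0$ satisfy the Clifford
relations of $\RR^9$. Their commutators span the Lie algebra of the group
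$Spin(9)\subset SO(16)$. This group acts on $\ch$ by $\widehat{gA}=g\hat Ag^{-1}$,
fixing $A^0$ and rotating $A'$ (see \cite{harvey}, Chapter 14).\footnote{This is the
action used in \cite{ag}. There a traceless $A\in\ch$ acts infinitesimally by
$X\mapsto-(AX+XA)$, that is by $\hat X\mapsto-(\hat A\hat X+\hat X\hat A)$, as one
sees by polarizing $\widehat{A^2}=\hat A^2$. The commutator of two such maps is
$\hat X\mapsto[[\hat A,\hat B],\hat X]$.} So the action preserves the mixed
determinant, the norm, and positivity, and $\sigma(gA)=g\sigma(A)g^{-1}$. Since the
mixed determinant is non-degenerate, Lemma \ref{L:operator}(i) shows that $\Hess$ is
$Spin(9)$-equivariant.

\item We recall the setting of \cite{ag}. A {\itshape $Spin(9)$-affine manifold} is a
manifold $M^{16}$ with an atlas whose transition maps have the form $x\mapsto gx+x_0$
with $g\in Spin(9)$. It inherits a flat Riemannian metric, with volume element $dx$
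and Laplacian $\Delta$. The action on $\ch$ defines a vector bundle $\uch$. By the
previous paragraph, $\Hess v$ is a section of this bundle, and for any section $T$ the
objects $T^0$, $\det T$, $\sigma(T)$, $L_T$, $\delta T$ are defined globally.

An {\itshape octonionic Hermitian metric} is a smooth section $G>0$ of $\uch$. It is
{\itshape octonionic K\"ahler} if $\delta G=0$. In coordinates this condition reads
$$\sum_p\frac{\partial G_{12}}{\partial x_2^p}e_p
=\sum_p\frac{\partial G_{22}}{\partial x_1^p}e_p,\qquad
\sum_p\frac{\partial G_{21}}{\partial x_1^p}e_p
=\sum_p\frac{\partial G_{11}}{\partial x_2^p}e_p,$$
which is the defining system in \cite{ag}. By Lemma \ref{L:operator}(ii) it holds if
$G$ is locally an octonionic Hessian. We do not need the converse.
\end{paragraphlist}

\section{The main result.}
From now on $M$ is a compact connected $Spin(9)$-affine manifold and $G$ is an
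octonionic Hermitian metric on it.

\begin{theorem}\label{T:main}
Let $f\in C^{k,\beta}(M)$, where $k\geq 2$ is an integer and $0<\beta<1$.

(1) There exist a unique constant $c$ and a function $\phi\in C^2(M)$, unique up to an
additive constant, such that
\begin{equation}\label{E:ma}
\det(G+\Hess\phi)=e^{f+c}\det G.
\end{equation}
Moreover $G+\Hess\phi>0$ and $\phi\in C^{k+2,\beta}(M)$. In particular $\phi$ is
$C^\infty$-smooth if $f$ is.

(2) If $G$ is octonionic K\"ahler, then
$e^c\int_Me^f\det G\,dx=\int_M\det G\,dx$. Thus in this case $c=0$ if and only if
$\int_M(e^f-1)\det G\,dx=0$.
\end{theorem}

In \cite{ag} the integrals are taken against $\det G\cdot\Theta$, where $\Theta$ is a
non-zero parallel $3/4$-density. This is a constant multiple of $\det G\,dx$, so the
two normalizations agree.

\section{Ellipticity and uniqueness.}
We use the strong maximum principle (\cite{gt}, Theorem 3.5) in the following form.
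\begin{itemize}
\item[(MP)] If $T>0$ is a continuous section of $\uch$, $v\in C^2(M)$, and $L_Tv$ is
everywhere non-negative or everywhere non-positive, then $v$ is constant.
\end{itemize}
Since $\det$ is a quadratic form, for $U_i=G+\Hess\phi_i$ we have
\begin{equation}\label{E:difference}
\det U_1-\det U_2=L_{U_1+U_2}(\phi_1-\phi_2).
\end{equation}

\begin{proposition}\label{P:unique}
Any $C^2$-solution $(\phi,c)$ of (\ref{E:ma}) satisfies $U:=G+\Hess\phi>0$ and
$|c|\leq\|f\|_{C^0}$. For two such solutions, $c_1=c_2$ and $\phi_1-\phi_2$ is
constant.
\end{proposition}
{\bf Proof.} As $\det U>0$, the function $U^0=G^0+\frac12\Delta\phi$ has no zeros. It
is positive at a minimum point of $\phi$, hence everywhere. Thus $U>0$.

By (\ref{E:difference}), $(e^{f+c}-1)\det G=L_{U+G}\phi$. So $f+c\leq0$ at a maximum
point of $\phi$ and $f+c\geq0$ at a minimum point. This bounds $c$.

For two solutions, the left hand side of (\ref{E:difference}) is
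$(e^{c_1}-e^{c_2})e^f\det G$, which does not change sign. By (MP) $\phi_1-\phi_2$ is
constant, and then $c_1=c_2$. \qed

\section{Zero and second order estimates.}
\begin{paragraphlist}
\item In this section and the next we assume that $\phi\in C^4(M)$ and
\begin{equation}\label{E:standing}
\begin{gathered}
U:=G+\Hess\phi>0,\qquad \int_M\phi\,dx=0,\\
F:=\det U,\qquad \|\log F\|_{C^2}\leq K.
\end{gathered}
\end{equation}
All constants depend only on $M,G,K$, and $C$ may change from line to line.

\begin{lemma}\label{L:key}
In any chart, for every constant matrix $P\in\ch$ with $P\geq0$,
$$L_U\big(\det(P,U)\big)\geq-C_1P^0U^0.$$
\end{lemma}
{\bf Proof.} Put $\rho=\sqrt F$ and note that $\rho\leq U^0$. Differentiate
$\det U=\rho^2$ twice along a constant unit vector $\nu$:
$$\det(U,U_\nu)=\rho\rho_\nu,\qquad
\det(U,U_{\nu\nu})+\det U_\nu=\rho\rho_{\nu\nu}+\rho_\nu^2.$$
The first equality and Lemma \ref{L:lorentz}(ii) give $\det U_\nu\leq\rho_\nu^2$. Hence
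$$\det(U,U_{\nu\nu})\geq\rho\rho_{\nu\nu}\geq-CU^0.$$
In an orthonormal eigenbasis $\nu_1,\dots,\nu_{16}$ of $\sigma(P)$ we have
$L_P=\sum_j\mu_j\partial_{\nu_j}^2$ with $0\leq\mu_j\leq P^0$. Letting $L_P$ act on $U$
componentwise, we get
\begin{equation}\label{E:concave}
\det(U,L_PU)\geq-CP^0U^0.
\end{equation}
Now $\det(P,U)=\det(P,G)+L_P\phi$, and $L_P$ commutes with $\Hess$. Therefore
$$\Hess\big(\det(P,U)\big)=L_PU+E,\qquad E:=\Hess\big(\det(P,G)\big)-L_PG.$$
Take the mixed determinant with $U$. Since $|\det(U,E)|\leq|U||E|\leq CU^0P^0$, the
lemma follows from (\ref{E:concave}). \qed

\item Write $\osc v=\max v-\min v$. For every $v\in C^2(M)$ one has
\begin{equation}\label{E:green}
\osc v\leq C\|\Delta v\|_{L^9}.
\end{equation}
Indeed, $v(x)$ differs from the mean of $v$ by $\int_M\Gamma(x,y)\Delta v(y)\,dy$,
where the Green function satisfies $|\Gamma(x,y)|\leq C\,\mathrm{dist}(x,y)^{-14}$
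(\cite{aubin}, Theorem 4.13). As $14\cdot\frac98<16$, the functions $\Gamma(x,\cdot)$
are bounded in $L^{9/8}$, and the H\"older inequality gives (\ref{E:green}).

\begin{theorem}\label{T:second}
Under the assumptions (\ref{E:standing}), $\|\phi\|_{C^0}\leq C$ and
$$C^{-1}\leq U^0-|U'|\leq U^0+|U'|\leq C.$$
\end{theorem}
{\bf Proof.} Lemma \ref{L:key} with $P=I_2$ reads $L_UU^0\geq-C_1U^0$. Choose
$\varepsilon>0$ with $G-\varepsilon I_2\geq0$ on $M$. By Lemma \ref{L:lorentz}(i),
$$L_U\phi=F-\det(U,G)\leq F-\varepsilon U^0.$$
With $D=(C_1+1)/\varepsilon$ we obtain $L_U(U^0-D\phi)\geq U^0-DF$. So $U^0\leq DF$ at
a maximum point of $U^0-D\phi$, and consequently
\begin{equation}\label{E:linear}
N:=\max_MU^0\leq D\max_MF+D\osc\phi.
\end{equation}
On the other hand $\Delta\phi=2(U^0-G^0)$, so $\int_MU^0dx=\int_MG^0dx$. Since
$0<U^0\leq N$, it follows that $\int_M(U^0)^9dx\leq CN^8$. By (\ref{E:green}),
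\begin{equation}\label{E:sublinear}
\osc\phi\leq C(1+N^{8/9}).
\end{equation}
Together (\ref{E:linear}) and (\ref{E:sublinear}) bound $N$ and $\osc\phi$. Finally
$\|\phi\|_{C^0}\leq\osc\phi$, $U^0+|U'|\leq2N$, and $U^0-|U'|=F/(U^0+|U'|)$. \qed
\end{paragraphlist}

\section{$C^{2,\alpha}$-estimate.}\label{S:holder}
\begin{paragraphlist}
\item Below $B_r$ are concentric closed Euclidean balls of radius $r$, and $\av_rw$ is
the mean of $w$ over $B_r$. We quote the case $p=1$ of Theorem 8.18 in \cite{gt}.

\begin{theorem}[weak Harnack inequality]\label{T:harnack}
Let $Lv=\dv(S\nabla v)+\langle b,\nabla v\rangle$ on $B_{4r}\subset\RR^{16}$,
$r\leq1$. Here $S$ is a $C^1$-smooth symmetric matrix with eigenvalues in
$[\Lambda^{-1},\Lambda]$, and $b$ is a continuous vector field with $|b|\leq\Lambda$.
Let $v\in C^2(B_{4r})$ satisfy $v\geq0$ and $Lv\leq\kappa$ for a constant
$\kappa\geq0$. Then
$$\theta\av_rv\leq\min_{B_r}v+\kappa r^2,$$
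where $\theta\in(0,1)$ depends only on $\Lambda$.
\end{theorem}

By Lemma \ref{L:operator}(ii) we have $\delta U=\delta G$, which is bounded. So by
(\ref{E:div}) and Theorem \ref{T:second}, the operator $L_U$ has the above form with
$\Lambda$ depending only on $M,G,K$. Taking $v=m-w$ with $m$ a constant, we see that
if $w\leq m$ and $L_Uw\geq-\kappa$ on $B_{4r}$, then
\begin{equation}\label{E:harnack}
w\leq(1-\theta)m+\theta\av_rw+\kappa r^2\quad\mbox{on }B_r.
\end{equation}

\item We can now prove the last estimate.
\begin{theorem}\label{T:holder}
Under the assumptions (\ref{E:standing}), $\|\phi\|_{C^{2,\alpha}(M)}\leq C$, where
$\alpha\in(0,1)$ and $C$ depend only on $M,G,K$.
\end{theorem}
{\bf Proof.} Fix $R\in(0,1]$ such that every point of $M$ is the center of a Euclidean
ball $B_R$ in some chart. For $x,y$ in such a ball put
\begin{equation}\label{E:h}
h(x,y):=-\det\big(U(x)-U(y)\big)=2\det\big(U(x),U(y)\big)-F(x)-F(y).
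\end{equation}
This function is symmetric and vanishes on the diagonal. Let
$$\omega(r):=\max_{x,y\in B_r}h(x,y).$$
Then $0\leq\omega\leq C$. In Steps 1 and 2 we fix $r\leq R/4$.

\underline{Step 1.} By Lemma \ref{L:key} with $P=U(y)$ and by Theorem \ref{T:second},
there is a constant $\kappa$ such that for every $y\in B_r$ the function
$w=h(\cdot,y)$ satisfies
$$L_Uw\geq-\kappa,\qquad w\leq\omega(4r)\qquad\mbox{on }B_{4r}.$$
Since $h$ is symmetric, $\bar h(y):=\av_rh(\cdot,y)$ is an average of such functions,
so it satisfies the same two inequalities. Apply (\ref{E:harnack}) first to
$h(\cdot,y)$ and then to $\bar h$. For $x,y\in B_r$ this gives
\begin{equation}\label{E:twice}
\begin{aligned}
h(x,y)&\leq(1-\theta)\,\omega(4r)+\theta\,\bar h(y)+\kappa r^2\\
&\leq(1-\theta^2)\,\omega(4r)+\theta^2\av_r\bar h+2\kappa r^2.
\end{aligned}
\end{equation}

\underline{Step 2.} The mean of the map $(U,F)\colon B_r\to\ch\times\RR=\RR^{11}$ lies
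in the convex hull of its compact image. By Carath\'eodory's theorem it is a convex
combination of 12 points of this image:
$$\av_r(U,F)=\sum_{i=1}^{12}\lambda_i\big(U(z_i),F(z_i)\big),\qquad
z_i\in B_r,\quad\lambda_i\geq0,\quad\sum_i\lambda_i=1.$$
Using (\ref{E:h}), then $h(z_i,z_i)=0$, and then $\sum_i\lambda_i^2\geq\frac1{12}$, we
find
\begin{align*}
\av_r\bar h&=2\det(\av_rU)-2\av_rF=\sum_{i,j}\lambda_i\lambda_jh(z_i,z_j)\\
&\leq\Big(1-\sum_i\lambda_i^2\Big)\omega(4r)\leq\frac{11}{12}\,\omega(4r).
\end{align*}
Substitution into (\ref{E:twice}) yields
\begin{equation}\label{E:decay}
\omega(r)\leq\gamma\,\omega(4r)+2\kappa r^2,\qquad\gamma:=1-\theta^2/12.
\end{equation}

\underline{Step 3.} Choose $\alpha\in(0,1)$ with $16^\alpha\gamma<1$. Choose
$C_2\geq2\kappa/(1-16^\alpha\gamma)$ so large that $\omega(r)\leq C_2r^{2\alpha}$ for
$R/4\leq r\leq R$. By (\ref{E:decay}) this bound passes from $4r$ to $r$, so it holds
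for all $0<r\leq R$. The center of the balls was arbitrary, hence
$h(x,y)\leq C_2|x-y|^{2\alpha}$ for $|x-y|\leq R$.

Apply Lemma \ref{L:lorentz}(iii) to $A=U(x)+U(y)$ and $X=U(x)-U(y)$. By Theorem
\ref{T:second}, $A$ stays in a fixed compact subset of the positive cone. Also
$\det(A,X)=F(x)-F(y)$. Thus
$$|U(x)-U(y)|^2\leq C\Big(\frac{2(F(x)-F(y))^2}{\det A}+h(x,y)\Big)
\leq C|x-y|^{2\alpha}.$$
In particular $\Delta\phi=2(U^0-G^0)$ is bounded in $C^{0,\alpha}(M)$. It remains to
use the Schauder estimate
$\|\phi\|_{C^{2,\alpha}}\leq C(\|\Delta\phi\|_{C^{0,\alpha}}+\|\phi\|_{C^0})$
(\cite{gt}, Theorem 4.6). \qed
\end{paragraphlist}

\section{Proof of Theorem \ref{T:main}.}
\begin{paragraphlist}
\item Uniqueness and positivity were shown in Proposition \ref{P:unique}. Let
$\mathcal X$ be the space of functions in $C^{k+2,\beta}(M)$ with zero mean. Let $J$
be the set of $t\in[0,1]$ for which the equation
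\begin{equation}\label{E:path}
\det(G+\Hess\phi)=e^{tf+c}\det G
\end{equation}
has a solution $(\phi,c)\in\mathcal X\times\RR$. Clearly $0\in J$. Part (1) follows
once we know that $J$ is open and closed in $[0,1]$.

\item {\itshape $J$ is open.} For a section $T>0$ of class $C^{k,\beta}$ consider
$$\mathcal D_T\colon\mathcal X\times\RR\to C^{k,\beta}(M),\qquad
\mathcal D_T(\psi,s)=L_T\psi-s.$$
This operator is injective by (MP), and it has closed range by the Schauder estimates.
Hence it is bounded from below. By compactness the bound is uniform along the segment
joining $T$ to $2I_2$. The operator $\mathcal D_{2I_2}(\psi,s)=\Delta\psi-s$ is onto.
By the linear method of continuity (\cite{gt}, Theorem 5.2), $\mathcal D_T$ is onto as
well, and so it is an isomorphism.

At a solution of (\ref{E:path}) we have $U=G+\Hess\phi>0$, and the differential of the
map $(\phi,c)\mapsto\log\det(G+\Hess\phi)-c$ is $\mathcal D_T$ with $T=2U/\det U$. By
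the inverse function theorem $J$ is open.

\item {\itshape $J$ is closed.} Let $t_j\in J$ converge to $t$, and let $(\phi_j,c_j)$
be the corresponding solutions. By Proposition \ref{P:unique},
$|c_j|\leq\|f\|_{C^0}$, and (\ref{E:standing}) holds with $K$ independent of $j$. By
Theorem \ref{T:holder} a subsequence converges in $C^2(M)\times\RR$ to a solution
$(\phi,c)$ of (\ref{E:path}) with $\phi\in C^{2,\alpha}(M)$. By Proposition
\ref{P:unique} the equation is elliptic at $\phi$.

A $C^2$-solution of an equation $\Phi(x,D^2\phi)=0$ which is elliptic at $\phi$, with
$\Phi$ of class $C^{k,\beta}$ and $k\geq1$, belongs to $C^{k+2,\beta}$ (\cite{gt},
Lemma 17.16; this is the linear theory applied to difference quotients). Hence
$\phi\in\mathcal X$ and $t\in J$. This proves part (1).

\item Finally let $\delta G=0$, let $(\phi,c)$ solve (\ref{E:ma}), and put
$U=G+\Hess\phi$. Then $\delta(U+G)=0$ by Lemma \ref{L:operator}(ii). By
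(\ref{E:difference}) and (\ref{E:div}),
$$(e^{f+c}-1)\det G=L_{U+G}\phi=\dv\big(\sigma(U+G)\nabla\phi\big).$$
Integrating over $M$ we obtain part (2). \qed
\end{paragraphlist}

\end{document}
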